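\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Zhat}{\widehat{Z}}
\newcommand{\Zhathat}{\widehat{\vphantom{\rule{5pt}{10pt}}\smash{\widehat{Z}}\,}\!}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\mean}{mean}

\begin{document}
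\title[Quantum Modular Invariants by One Contour Shift]{Quantum Modular Invariants of Brieskorn Spheres by One Contour Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liles and McSpirit proved that the two-variable Akhmechet--Johnson--Krushkal series of a Brieskorn sphere yields a quantum modular form of weight $1/2$ whenever its extra variable is a root of unity. We give a short proof that starts from the plumbing definition. One application of the residue theorem, to a geometric series times a Gaussian, gives the radial limits, their expansions to all orders, and the transformation law under every element of the congruence subgroup. The companion result in weight $3/2$ follows by an integration by parts. The proof uses no modular forms, Eichler integrals, $L$-functions or Borel summation.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

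Lawrence and Zagier \cite{LZ} discovered that the Witten--Reshetikhin--Turaev invariants of the Poincar\'e homology sphere are the radial limits of a single $q$-series. These limits obey a modular transformation law up to a smooth error, and the series became a founding example in Zagier's theory of \textit{quantum modular forms} \cite{Z}.

Gukov, Pei, Putrov, and Vafa \cite{GPPV} attached a series $\Zhat(q)$ of this kind to every negative definite plumbed $3$-manifold. Akhmechet, Johnson, and Krushkal \cite{AJK} refined it to an invariant $\Zhathat(t,q)$ with $\Zhathat(1,q)=\Zhat(q)$. Liles and McSpirit \cite{LM} then showed that, for Brieskorn spheres, quantum modularity persists when $t$ is any root of unity. Liles \cite{L} extended this to Seifert manifolds with three exceptional fibers.

Our purpose is to prove the theorems of \cite{LM} by elementary means. Throughout, $\Sigma=\Sigma(b_1,b_2,b_3)$ is the Brieskorn sphere attached to pairwise coprime integers $2\le b_1<b_2<b_3$, and $p:=b_1b_2b_3$. We write $e(z):=e^{2\pi i z}$, and $q^r:=e(r\tau)$ for $\tau$ in the upper half-plane $\HH$. In Section \ref{sec:series} we derive the formula
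\begin{equation}\label{eq:series}
\Zhathat_\Sigma(t,q)=q^{\Delta}\bigl(C-A_t(\tau)\bigr),\qquad A_t(\tau):=\sum_{n\ge1}\varphi(n;t)\,q^{\frac{n^2}{4p}}.
\end{equation}
Here $\Delta\in\Q$, the coefficients are given by \eqref{eq:phi}, and $C=0$ except for $\Sigma(2,3,5)$, where $C=(t+t^{-1})q^{1/120}$. The three theorems below are due to Liles and McSpirit. The first evaluates the radial limits.

\begin{theorem}\label{thm:limits}
Let $\zeta^j=1$, let $\xi=e(x)$ with $x\in\frac1K\Z$, and put $\xi^r:=e(rx)$. As $\tau\to x$ vertically,
\[
\Zhathat_\Sigma(\zeta,q)\longrightarrow \xi^{\Delta}\bigg(D+\sum_{n=1}^{2pjK}\Big(\frac{n}{2pjK}-\frac12\Big)\varphi(n;\zeta)\,\xi^{\frac{n^2}{4p}}\bigg),
\]
where $D=2\re(\zeta)\,\xi^{1/120}$ for $\Sigma(2,3,5)$ and $D=0$ in all other cases.
\end{theorem}

\begin{remark}
The number $D$ is the limit of $C$. Its factor $2$ is missing from the statement in the arXiv version of \cite{LM}.
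\end{remark}

The second is the main theorem. Its terms are explained in Definition \ref{def:qmf}.

\begin{theorem}\label{thm:main}
If $\zeta^j=1$, then the function $A_\zeta$ in \eqref{eq:series} is a strong quantum modular form of weight $1/2$ for $\Gamma(4pj^2)$, with quantum set $\Q$. Its obstruction to modularity under $\gamma$ is $C^\infty$ on $\R$ and real-analytic away from $\gamma^{-1}(\infty)$.
\end{theorem}

The third concerns the operator $t\frac{\partial}{\partial t}$, whose effect on the terms of \eqref{eq:series} we denote by a prime.

\begin{theorem}\label{thm:deriv}
If $\zeta^j=1$, then ${\Zhathat'}_\Sigma(\zeta,q)=q^\Delta(C'-A'_\zeta(\tau))$, and $A'_\zeta$ is the sum of two strong quantum modular forms for $\Gamma(4pj^2)$. One has weight $1/2$ and quantum set $\Q$. The other has weight $3/2$, and its quantum set consists of the rationals whose reduced denominator is divisible by $4pj$.
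\end{theorem}

All three come from one identity. Given $x\in\Q$, replace $q^{n^2/4p}$ in $A_\zeta$ by $e(xn^2/4p+nz)$. The series becomes geometric, and sums to an even function $R_x(z)$ with real poles. Integrating $R_x$ against a Gaussian along a horizontal line above the poles returns $A_\zeta(x+u)$. We move this line to a slanted line through the origin, crossing half of the poles. As $u\to0$ the residues die out, and the Taylor series of $R_x$ gives the expansion of $A_\zeta$ at $x$. When $x=\gamma^{-1}(\infty)$, the residues are, term by term, the transform of $A_\zeta$ by $\gamma$. The obstruction to modularity is therefore the slanted integral, which still converges when $u$ is real.

The proof in \cite{LM} follows the method of \cite{LZ}, as developed in \cite{BR,GO}. It builds a cusp form from Shimura's theta transformation law \cite{S} and takes its non-holomorphic Eichler integral. It then matches two asymptotic expansions, one in each half-plane, using Mellin transforms and $L$-values, and finally rescales $\tau$. Other treatments of such series stay in the upper half-plane. They use modular completions \cite{BN}, a Poisson summation formula with signs \cite{Mu}, or integrals of a theta function already known to be modular \cite{CCFR}. Our argument needs none of this. The one evaluation we quote is that of the classical quadratic Gauss sum, which identifies a constant.

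The closest earlier work is that of Han, Li, Sauzin, and Sun \cite{HLSS}, which builds on \cite{GMP,AM} and obtains the quantum modularity of partial theta series from resurgence theory. After a quadratic change of variable, our horizontal integral is their Laplace representation and our slanted integrals are their lateral Borel sums. They also observe that the residues form a discrete Fourier transform. Shifting contours in such integrals is older still; see Mordell \cite{Mo} and Lawrence and Rozansky \cite{LR}. We claim neither the integrals nor the theorems as new, only the shorter route. We compare two straight lines in a plane where the integrand is single-valued, and we base the integral at $\gamma^{-1}(\infty)$ from the start. This removes the branched Borel plane, median summation, the Stokes analysis, and the passage from $\tau\mapsto-1/\tau$ to a general $\gamma$.

Section \ref{sec:invariant} recalls the invariant, and Section \ref{sec:series} computes it. The contour shift and the proof of Theorem \ref{thm:limits} occupy Section \ref{sec:limits}. Section \ref{sec:qmf} defines quantum modular forms and evaluates the residues, and Section \ref{sec:proofs} deduces Theorems \ref{thm:main} and \ref{thm:deriv}.

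\section{The $\Zhathat$ Invariant of a Brieskorn Sphere}\label{sec:invariant}

\subsection{The Plumbing Matrix}
The manifold $\Sigma$ bounds a negative definite plumbing on a tree with one central vertex and three legs \cite{NR}. Let $s$ be the number of vertices and $M$ the plumbing matrix. Listing the center first, and then each leg from the center outward, we have
\[
-M=\begin{pmatrix} * & -\mathbf{a}^T\\ -\mathbf{a} & B\end{pmatrix},\qquad B=B_1\oplus B_2\oplus B_3,\qquad \det B_i=b_i,\qquad \det(-M)=1.
\]
Here $\mathbf{a}$ is the indicator vector of the three neighbors of the center, and each $B_i$ is tridiagonal with off-diagonal entries $-1$.

\subsection{The Series}
Let $\delta_v$ be the degree of the vertex $v$. The invariant of \cite{AJK} is
\begin{equation}\label{eq:def}
\Zhathat_\Sigma(t,q)=\sum_{\ell\in\delta+2\Z^s}\ \prod_v\widehat F_{\delta_v}(\ell_v)\; t^{\frac12\sum_v\ell_v}\,q^{-\frac14(3s+\tr M+\ell^TM^{-1}\ell)}.
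\end{equation}
The nonzero values of the weights that occur are
\[
\widehat F_1(\pm1)=\mp1,\qquad \widehat F_2(0)=1,\qquad \widehat F_3(\mu)=\tfrac12\sgn(\mu)\quad(\mu\text{ odd}).
\]
In the notation of \cite{AJK}, the summation variable is $\ell=2Mx+k-Mu$. It runs over all of $\delta+2\Z^s$ because $M$ is unimodular.

\section{The Coefficients of the Series}\label{sec:series}

For an odd integer $\mu$ and signs $\eps_1,\eps_2,\eps_3\in\{\pm1\}$, put
\begin{equation}\label{eq:phi}
n=p\Big(\mu+\sum_i\frac{\eps_i}{b_i}\Big),\quad k=\frac12\Big(\mu+\sum_i\eps_i\Big),\quad \varphi(n;t):=\frac{\eps_1\eps_2\eps_3}{2}\,(t^k+t^{-k}).
\end{equation}
Set $\varphi(n;t):=0$ for all other $n\in\Z$, which include the multiples of $p$. This is well defined. Indeed, the classes of $n$ modulo $b_2$ and $b_3$ determine $\eps_2$ and $\eps_3$. They therefore determine $\mu+\eps_1/b_1$, and $\mu$ is the odd integer nearest to this number.

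These are the coefficients of \cite{LM}, written without cases. The calculation below is that of \cite[Section 4.6]{GM} with the variable $t$ retained; compare \cite{L}.

\begin{prop}\label{prop:series}
Formula \eqref{eq:series} holds. If $\zeta^j=1$, then $n\mapsto\varphi(n;\zeta)$ is odd and has period $2pj$.
\end{prop}

\begin{proof}
A vector $\ell=(\mu,\ell')$ contributes to \eqref{eq:def} only if $\mu$ is odd and $\ell'$ consists of signs $\eps_i$ at the three leaves and zeros elsewhere. The Schur complement of $B$ in $-M$ is $\det(-M)/\det B=1/p$. By Cramer's rule, the upper right entry of $B_i^{-1}$ is $1/b_i$. Hence
\[
-\ell^TM^{-1}\ell=\ell'^{\,T}B^{-1}\ell'+p\,(\mu+\mathbf{a}^TB^{-1}\ell')^2=\rho+\frac{n^2}{p},
\]
where $\rho$ is the sum of the lower right entries of the $B_i^{-1}$. Put $\Delta:=(\rho-3s-\tr M)/4$. Replacing $\ell$ by $-\ell$ changes the signs of $n$, $k$, $\mu$ and $\eps_1\eps_2\eps_3$. Thus $\varphi$ is odd, and pairing $\ell$ with $-\ell$ gives
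\[
\Zhathat_\Sigma(t,q)=-q^\Delta\sum_{n\ge1}\sgn(\mu)\,\varphi(n;t)\,q^{\frac{n^2}{4p}}.
\]
A term with $\mu<0<n$ requires $\sum1/b_i>1$, which holds only for $\Sigma(2,3,5)$. In that case the only such term has $\mu=-1$, all $\eps_i=1$, and $n=1$. It accounts for $C=2\varphi(1;t)q^{1/120}$. Finally, adding $2j$ to $\mu$ adds $2pj$ to $n$ and $j$ to $k$, which gives the periodicity.
\end{proof}

\section{A Contour Shift and Radial Limits}\label{sec:limits}

We use principal branches for complex powers. The Gaussian we need is
\[
G_u(z):=(2ip/u)^{1/2}\,e(-pz^2/u).
\]
Define two lines, oriented from left to right, and two half-planes:
\[
L_\pm:=e^{\mp\pi i/8}\,\R,\qquad S_\pm:=\{u\in\C:\im u\pm\re u>0\}.
\]
Both half-planes contain the positive imaginary axis. Moreover, $S_+$ contains the positive real axis and $S_-$ contains the negative real axis.

\begin{lemma}\label{lem:contour}
Let $R$ be an even meromorphic function on $\C$, holomorphic at $0$, with $R(z)=\sum_{n\ge1}a_ne(nz)$ for $\im z>0$. Put
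\[
H_\pm(u):=\int_{L_\pm}R(z)G_u(z)\,dz.
\]
\begin{enumerate}
\item $H_\pm$ is holomorphic on $S_\pm$. As $u\to0$ in any closed subsector of $S_\pm$,
\begin{equation}\label{eq:expansion}
H_\pm(u)\sim\sum_{r\ge0}\frac{R^{(2r)}(0)}{r!}\Big(\frac{u}{8\pi i p}\Big)^r.
\end{equation}
\item For $u\in S_\pm\cap\HH$,
\begin{equation}\label{eq:shift}
\sum_{n\ge1}a_n\,e\Big(\frac{n^2u}{4p}\Big)=H_\pm(u)-2\pi i\sum_{\pm z_0>0}\ \Res_{z=z_0}R(z)G_u(z).
\end{equation}
The sum of residues is exponentially small as $u\to0$ nontangentially in $\HH$, so the left side also has the expansion \eqref{eq:expansion}.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $R$ has period $1$, has only real poles, and tends to $0$ as $\im z\to\pm\infty$. It is therefore bounded on any set at a positive distance from its poles, and in particular on $L_\pm$.

(1) For $z=e^{\mp\pi i/8}\sigma$ we have $G_u(z)\,dz=\lambda^{1/2}e^{-\pi\lambda\sigma^2}d\sigma$, where $\lambda=2ip\,e^{\mp\pi i/4}/u$. Since $\re\lambda>0$ for $u\in S_\pm$, the integral is holomorphic there. The Gaussian moments are
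\[
\int_{L_\pm}z^{2r}G_u(z)\,dz=\frac{(2r)!}{r!}\Big(\frac{u}{8\pi ip}\Big)^r.
\]
On $L_\pm$, the even function $R$ differs from the sum of its Taylor terms of degree less than $2r$ by $O(|z|^{2r})$. This error contributes $O(|\lambda|^{1/2}(\re\lambda)^{-r-1/2})$, which is $O(|u|^r)$ in a closed subsector.

(2) The poles $z_0$ are nonzero and fall into finitely many classes modulo $1$. The residue at $z_0$ is $G_u(z_0)$ times a polynomial in $z_0$ and $1/u$ that depends only on the class. Since
\[
|G_u(z_0)|=|2p/u|^{1/2}\exp\bigl(-2\pi p\,z_0^2\,\im u/|u|^2\bigr),
\]
the sum of residues is holomorphic on $\HH$ and exponentially small as claimed.

By analytic continuation, it suffices to prove \eqref{eq:shift} for $u=iy$ with $y>0$. Then $G_u(z)=\sqrt{2p/y}\,e^{-2\pi pz^2/y}$, and $\int_{\R+i}e(nz)G_u(z)\,dz=e(n^2u/4p)$. Integrating term by term, we see that the left side of \eqref{eq:shift} equals $\int_{\R+i}RG_u\,dz$.

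Now travel to the right along $L_\pm$ and return along $\R+i$, joining the two lines by vertical segments at $\re z=X$ and $\re z=-X$. This closed path winds once around the poles with $0<\pm z_0<X$, and around no others. Let $X\to\infty$ in a class modulo $1$ that contains no pole. On the segments $R$ stays bounded and $|\im z|\le X/2$, so their contribution tends to $0$. The residue theorem gives \eqref{eq:shift}.
\end{proof}

We apply the lemma to a geometric series. Let $f\colon\Z\to\C$ be periodic, either odd or even, with $f(0)=0$. For $x\in\Q$, the sequence $g(n):=f(n)e(xn^2/4p)$ has the same properties. If $N>0$ is a period of $g$, then
\begin{equation}\label{eq:R}
R_x(z):=\sum_{n\ge1}g(n)e(nz)=\frac{1}{1-e(Nz)}\sum_{n=1}^{N-1}g(n)e(nz),
\end{equation}
and the right side continues $R_x$ meromorphically from $\HH$ to $\C$. The substitution $n\mapsto N-n$ shows that $R_x$ is even if $f$ is odd, and odd if $f$ is even. The poles are at most simple and lie at points $z_0\in\frac1N\Z$, with
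\begin{equation}\label{eq:res}
-2\pi i\Res_{z=z_0}R_x(z)=\mean_{n}\ g(n)e(nz_0).
\end{equation}
Here $\mean$ denotes the average of a periodic sequence over a period.

Suppose that $f$ is odd. An even function cannot have a simple pole at $0$, so Lemma \ref{lem:contour} applies to $R_x$ for every $x\in\Q$. The left side of \eqref{eq:shift} is then $F(x+u)$, where
\begin{equation}\label{eq:F}
F(\tau):=\sum_{n\ge1}f(n)\,q^{\frac{n^2}{4p}}.
\end{equation}
So $F$ has a nontangential asymptotic power series at every $x\in\Q$, with constant term $R_x(0)$.

\subsection{Proof of Theorem \ref{thm:limits}}
Take $f=\varphi(\,\cdot\,;\zeta)$ and $N=2pjK$, which is a period of $g$. Since $g$ is odd, it sums to zero over a period. L'H\^opital's rule in \eqref{eq:R} gives
\[
\lim_{y\searrow0}A_\zeta(x+iy)=R_x(0)=-\sum_{n=1}^{N}\frac nN\,g(n)=-\sum_{n=1}^N\Big(\frac nN-\frac12\Big)g(n).
\]
The theorem now follows from \eqref{eq:series}. \qed

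\section{Quantum Modular Forms and Residues}\label{sec:qmf}

Let $\Gamma:=\Gamma(4pj^2)$ be the group of matrices $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\mathrm{SL}_2(\Z)$ congruent to the identity modulo $4pj^2$. Since $d\equiv1\bmod4$, the slash operator of weight $\kappa\in\{1/2,3/2\}$ takes the form
\[
F|_\kappa\gamma(\tau):=\leg cd(c\tau+d)^{-\kappa}F(\gamma\tau).
\]
For such $d$, the extended symbol $\leg cd$ of \cite{S} is the Jacobi symbol of $|c|$ modulo $|d|$. We use the following precise form of Zagier's definition \cite{Z}.

\begin{definition}\label{def:qmf}
Let $\mathcal Q\subseteq\Q$ be such that $\Gamma$ preserves $\mathcal Q\cup\{\infty\}$. A holomorphic function $F$ on $\HH$ defines a \textit{strong quantum modular form} of weight $\kappa$ for $\Gamma$, with quantum set $\mathcal Q$, if the following hold.
\begin{enumerate}
\item At each $x\in\mathcal Q$, the function $F$ has an asymptotic power series as $\tau\to x$ nontangentially.
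\item For each $\gamma\in\Gamma$ there is a function $h_\gamma\in C^\infty(\R)$, real-analytic away from $\gamma^{-1}(\infty)$, whose Taylor series at each $x\in\mathcal Q\setminus\{\gamma^{-1}(\infty)\}$ is the asymptotic series of $F-\sgn(cx+d)\,F|_\kappa\gamma$ at $x$.
\end{enumerate}
\end{definition}

\begin{remark}
The sign in (2) only fixes a branch. On the real line, $(cx+d)^{-\kappa}$ is understood as a boundary value from the lower half-plane, where the Eichler integrals of \cite{LZ,LM} are defined. This is $\sgn(cx+d)$ times the boundary value from $\HH$. Writing $F(x)$ for the radial limit, the constant term of (2) is thus the usual relation
\[
F(x)-\leg cd(cx+d)^{-\kappa}F(\gamma x)=h_\gamma(x).
\]
``Strong'' means that the relation holds for the entire power series at $x$ and $\gamma x$. No function on the lower half-plane is needed in what follows.
\end{remark}

\subsection{The Residues at $\gamma^{-1}(\infty)$}
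We recall Gauss's evaluation \cite[Section 1.5]{BEW}. If $\alpha$ and $N$ are coprime positive integers with $4\mid N$, then $\sum_{l\bmod N}e(\alpha l^2/N)=\leg N\alpha(1+i^\alpha)\sqrt N$. Together with its complex conjugate, this gives
\begin{equation}\label{eq:gauss}
\mean_l\ e(-dl^2/c')=\leg{c'}{d}(ic'/2)^{-1/2}
\end{equation}
for coprime integers $c'\ne0$ and $d$, of either sign, with $4\mid c'$ and $d\equiv1\bmod4$. The next proof completes a square, as in the classical treatment of theta series \cite[Section 2]{S}.

\begin{lemma}\label{lem:residue}
Let $f$ be as in \eqref{eq:R}, with period $2pj$. Let $\gamma\in\Gamma$ have $c\neq0$, let $\tau\in\HH$, and put $u=\tau+d/c$. The poles of $R_{-d/c}$ lie among the points $m/2pc$ with $m\in\Z$, and
\begin{equation}\label{eq:term}
-2\pi i\Res_{z=m/2pc}R_{-d/c}(z)G_u(z)=\leg cd(c\tau+d)^{-1/2}f(m)\,e\Big(\frac{m^2\,\gamma\tau}{4p}\Big).
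\end{equation}
\end{lemma}

\begin{proof}
We may take $N=2p|c|$ in \eqref{eq:R}, which locates the poles. In \eqref{eq:res}, substitute $n=am+\nu$. Since $ad-bc=1$,
\begin{equation}\label{eq:square}
2mn-dn^2=am^2-d\nu^2-bc\,(am^2+2m\nu).
\end{equation}
As $4p\mid b$ and $a\equiv1\bmod 2pj$, we obtain
\[
-2\pi i\Res_{z=m/2pc}R_{-d/c}(z)=e\Big(\frac{am^2}{4pc}\Big)\mean_\nu\ f(m+\nu)\,e\Big(\frac{-d\nu^2}{4pc}\Big).
\]
The shift $\nu\mapsto\nu+c/j$ preserves each class modulo $2pj$. Because $4pj^2\mid c$ and $d\equiv 1\bmod 2pj$, it multiplies the summand by $e(-\nu/2pj)$. So only the class $\nu=2pjl$ contributes to the mean. Put $c'=c/pj^2$. By \eqref{eq:gauss}, the mean equals
\[
\frac{f(m)}{2pj}\,\mean_l\ e(-dl^2/c')=\leg cd(2ipc)^{-1/2}f(m).
\]
Here we used $\leg{pj^2}{d}=1$, which follows from $d\equiv1\bmod 4pj^2$ by quadratic reciprocity.

It remains to multiply by $G_u(m/2pc)=(2ip/u)^{1/2}e(-m^2/4pc^2u)$. The exponentials combine because $\gamma\tau=a/c-1/(c^2u)$. Finally, $(2ipc)^{-1/2}(2ip/u)^{1/2}=(c\tau+d)^{-1/2}$, since the two sides have the same square and both have positive real part.
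\end{proof}

\section{Proofs of the Modularity Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
By Proposition \ref{prop:series}, it suffices to treat the series $F$ of \eqref{eq:F} for an arbitrary odd $f$ of period $2pj$. Condition (1) of Definition \ref{def:qmf} was proved in Section \ref{sec:limits}.

Let $\gamma\in\Gamma$. If $c=0$, then $\gamma$ is a translation by a multiple of $4p$, and $h_\gamma=0$. If $c\ne0$, apply Lemma \ref{lem:contour} to $R=R_{-d/c}$. The right side of \eqref{eq:term} is the $m$th term of $F|_{1/2}\gamma$, and it is odd in $m$. The sum in \eqref{eq:shift} runs over those $m$ with $\pm cm>0$. So \eqref{eq:shift} reads
\begin{equation}\label{eq:law}
F(\tau)\mp\sgn(c)\,F|_{1/2}\gamma(\tau)=H_\pm(\tau+d/c)\qquad(\tau+d/c\in S_\pm\cap\HH).
\end{equation}
Define
\[
h_\gamma(x):=H_\pm(x+d/c)\quad\text{for }\pm(x+d/c)>0,\qquad h_\gamma(-d/c):=R(0).
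\]
If $\pm(x+d/c)>0$, then $H_\pm$ is holomorphic near $x+d/c$, and $\pm\sgn(c)=\sgn(cx+d)$. Hence $h_\gamma$ is real-analytic at $x$, and by \eqref{eq:law} it has the Taylor series required in condition (2).

By Cauchy's estimates, \eqref{eq:expansion} may be differentiated any number of times along the real half-line in $S_\pm$. The series is the same for both signs, so every derivative of $h_\gamma$ has equal one-sided limits at $-d/c$. Thus $h_\gamma\in C^\infty(\R)$. \qed

\begin{remark}
The same proof works on the larger group $\Gamma_1(4pj^2)$, where $b$ is unrestricted. Squaring the formula for $n$ in \eqref{eq:phi} shows that $n^2$ lies in a single class $w$ modulo $4p$ on the support of $\varphi$. The last term of \eqref{eq:square} contributes a factor that is unchanged by the shift of $\nu$, and that equals $e(-bw/4p)$ on the surviving terms. So $A_\zeta$ is a strong quantum modular form for $\Gamma_1(4pj^2)$ with multiplier $\gamma\mapsto e(bw/4p)$.
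\end{remark}

\subsection{Proof of Theorem \ref{thm:deriv}}
In the notation of \eqref{eq:phi} we have $2pk=n+p\sum_i\eps_i(1-1/b_i)$. Hence the value of $t\frac{\partial}{\partial t}\varphi(n;t)$ at $t=\zeta$ is $n\psi(n)+\chi(n)$, where
\[
\psi(n):=\frac{\eps_1\eps_2\eps_3}{4p}\,(\zeta^k-\zeta^{-k}),\qquad \chi(n):=p\,\psi(n)\sum_i\eps_i\Big(1-\frac1{b_i}\Big),
\]
and both are zero if $n$ is not of the form \eqref{eq:phi}. Both have period $2pj$, with $\psi$ even and $\chi$ odd. Section \ref{sec:mainproof} therefore covers $\sum_{n\ge1}\chi(n)q^{n^2/4p}$. It remains to treat $\Psi(\tau):=\sum_{n\ge1}n\psi(n)q^{n^2/4p}$.

Let $\mathcal Q$ be the set of reduced fractions $\alpha/\beta$ with $4pj\mid\beta$. It contains the quantum set used in \cite{LM}, and $\Gamma$ preserves $\mathcal Q\cup\{\infty\}$. Take $f=\psi$ and $x=\alpha/\beta\in\mathcal Q$ in \eqref{eq:R}. Then $g(n+\beta)=e(\alpha n/2p)\,g(n)$, so only the multiples of $2p$ contribute to the mean of $g$. But $\psi$ vanishes on these. By \eqref{eq:res}, the odd function $R_x$ is holomorphic at $0$.

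Lemma \ref{lem:contour} now applies to the even function $\frac1{2\pi i}\partial_zR_x$, and the left side of \eqref{eq:shift} is $\Psi(x+u)$. This gives condition (1). For condition (2), let $\gamma\in\Gamma$ have $c\ne0$ and take $x=-d/c\in\mathcal Q$. A derivative has no residues, and the poles of $R_x$ are simple, so
\[
\Res_{z=z_0}\frac{\partial_zR_x}{2\pi i}\,G_u=-\Res_{z=z_0}R_x\,\frac{\partial_zG_u}{2\pi i}=\frac{2pz_0}{u}\,\Res_{z=z_0}R_xG_u.
\]
At $z_0=m/2pc$ the new factor is $m/(c\tau+d)$. It turns the right side of \eqref{eq:term} into the $m$th term of $\Psi|_{3/2}\gamma$, which is again odd in $m$. So \eqref{eq:law} holds for $\Psi$ in weight $3/2$, and the rest of Section \ref{sec:mainproof} applies without change. \qed

\end{document}
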